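\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F(\R^n)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A level-set form of Zhang's inequality]{A level-set form of Zhang's inequality for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alonso-Guti\'errez, Bernu\'es and Gonz\'alez Merino bounded the volume of the polar projection body of a log-concave function from below by an average of the volumes of its level sets. We prove a sharp bound in terms of each single level set and determine when it is attained. It implies their inequality and, unlike it, is also exact for the characteristic function of a simplex. We deduce stronger sharp averaged inequalities, a sharp reverse affine logarithmic Sobolev inequality, and the best constant for even functions. We also show that simplicial rearrangement minimizes the volume of the polar projection body up to a factor $e$, and we reverse the affine Sobolev inequality with a constant that is optimal in the plane and asymptotically optimal in high dimensions.
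\end{abstract}
\maketitle

\section{Introduction}

Let $n\geq2$ and let $K\subseteq\R^n$ be a convex body. The \textit{polar projection body} $\Pi^*(K)$ is defined by the norm $\Vert x\Vert_{\Pi^*(K)}=|x||P_{x^\perp}K|$. Here $|\cdot|$ stands for volume, in the appropriate dimension, or for the Euclidean norm, and $P_{x^\perp}$ is the orthogonal projection onto $x^\perp$. The affine invariant
$$
Z(K):=n^n|K|^{n-1}|\Pi^*(K)|
$$
is largest for ellipsoids, by a theorem of Petty \cite{P}. Zhang \cite{Z1} proved that
\begin{equation}\label{eq:Zhang}
Z(K)\geq\binom{2n}{n},
\end{equation}
with equality if and only if $K$ is a simplex. Very recently, Li and Huang \cite[Theorem 1.1]{LH} showed that every centrally symmetric $K$ satisfies
\begin{equation}\label{eq:LH}
Z(K)\geq\frac{(2n)^n}{n!},
\end{equation}
with equality if and only if $K$ is a parallelotope.

Let $\F$ be the class of upper semicontinuous log-concave functions $f:\R^n\to[0,\infty)$ with $0<\int f<\infty$. A convex body $K$ has two standard representatives in this class: its characteristic function $\chi_K$ and, when $0\in K$, the function $e^{-\Vert\cdot\Vert_K}$, where $\Vert\cdot\Vert_K$ is the Minkowski functional. The polar projection body of $f\in\F$ is given by
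$$
\Vert x\Vert_{\Pi^*(f)}=2|x|\int_{x^\perp}\max_{s\in\R}f(y+sx)\,dy .
$$
Alonso-Guti\'errez, Bernu\'es and Gonz\'alez Merino \cite[Theorem 1.1]{ABG} proved that\footnote{The arXiv version of \cite{ABG} prints an additional factor $\Vert f\Vert_\infty$ on the right. The proof there gives the homogeneous form stated here.}
\begin{equation}\label{eq:ABG}
\int_{\R^n}\int_{\R^n}\min\{f(x),f(y)\}\,dx\,dy\leq 2^nn!\,\Vert f\Vert_1^{n+1}|\Pi^*(f)|,
\end{equation}
with equality exactly for the functions
\begin{equation}\label{eq:extremal}
f(x)=c\,e^{-\Vert x-x_0\Vert_\Delta},\qquad c>0,\quad x_0\in\R^n,\quad \Delta\ni0\text{ a simplex}.
\end{equation}
Other approaches to \eqref{eq:ABG} appear in \cite{ABG2,AS}. Langharst, Mar\'in Sola and Ulivelli \cite{LMU} extended it to higher-order projection bodies, and Ba\^eta and Cai \cite{BC} obtained its analogue for $s$-concave functions with $s>0$.

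For $f=e^{-\Vert\cdot\Vert_K}$, inequality \eqref{eq:ABG} is \eqref{eq:Zhang}. For $f=\chi_K$, however, it only gives $Z(K)\geq n^n/n!$, which misses \eqref{eq:Zhang} by a factor of order $(4/e)^n$. Our purpose is to replace \eqref{eq:ABG} by a stronger inequality that has no such exponential loss. The left-hand side of \eqref{eq:ABG} equals $\int_0^\infty|\{f\geq\lambda\}|^2d\lambda$, and our main result controls each level set separately.

\begin{thm}\label{thm:level}
Let $f\in\F$ and $\lambda=e^{-t}\Vert f\Vert_\infty$ with $t\geq0$. Then
\begin{equation}\label{eq:level}
\binom{2n}{n}|\{f\geq\lambda\}|\leq2^n\left(\int_{\R^n}f\log\frac{e^nf}{\lambda}\,dx\right)^n|\Pi^*(f)|,
\end{equation}
and the integral is non-negative. If $|\{f\geq\lambda\}|>0$, equality holds if and only if the sets $K_s=\{f\geq e^{-s}\Vert f\Vert_\infty\}$, $s>0$, are homothetic simplices and the function $s\mapsto|K_s|^{1/n}$ is proportional to $s$ on $(0,t)$ and affine on $(t,\infty)$.
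\end{thm}

\begin{rmk}
Inequality \eqref{eq:level} becomes \eqref{eq:Zhang} for both representatives of $K$: take $f=\chi_K$ and $\lambda=1$, or $f=e^{-\Vert\cdot\Vert_K}$ and any $\lambda\in(0,1)$.
\end{rmk}

Integration in $\lambda$ leads to the next result, in which $H(f)=-\int \bar f\log\bar f$ is the entropy of the density $\bar f=f/\Vert f\Vert_1$.

\begin{thm}\label{thm:moments}
Let $f\in\F$. For every $\alpha\geq\frac1n$,
\begin{equation}\label{eq:moments}
\binom{2n}{n}\left(\frac{n!\int_0^\infty|\{f\geq\lambda\}|^{1+\alpha}d\lambda}{\Gamma(n+1+n\alpha)\,\Vert f\Vert_1}\right)^{\frac1\alpha}\leq2^n\Vert f\Vert_1^n|\Pi^*(f)|.
\end{equation}
Moreover, the following reverse affine logarithmic Sobolev inequality holds:
\begin{equation}\label{eq:entropy}
\binom{2n}{n}\frac{e^{H(f)}}{n!\,e^n}\leq2^n\Vert f\Vert_1^n|\Pi^*(f)|.
\end{equation}
In each case equality holds if and only if $f$ has the form \eqref{eq:extremal}.
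\end{thm}

\begin{rmk}
The case $\alpha=1$ of \eqref{eq:moments} is \eqref{eq:ABG}. By Borell's theorem on moments of log-concave functions \cite{Bo}, the left-hand side is non-increasing in $\alpha$, so every $\alpha\in[\frac1n,1)$ strengthens \eqref{eq:ABG}. The proofs do not use this monotonicity.
\end{rmk}

None of the functions \eqref{eq:extremal} is even. For even functions the constant in \eqref{eq:ABG} improves by a factor of order $(e/2)^n$.

\begin{thm}\label{thm:even}
If $f\in\F$ is even, then \eqref{eq:level}, \eqref{eq:moments} and \eqref{eq:entropy} hold with $\binom{2n}{n}$ replaced by $\frac{(2n)^n}{n!}$. In particular,
$$
\int_{\R^n}\int_{\R^n}\min\{f(x),f(y)\}\,dx\,dy\leq\frac{(2n)!}{n^n}\,\Vert f\Vert_1^{n+1}|\Pi^*(f)|.
$$
Equality holds here, and in the even versions of \eqref{eq:moments} and \eqref{eq:entropy}, if and only if $f=ce^{-\Vert\cdot\Vert_P}$ with $c>0$ and $P$ a parallelotope centered at the origin.
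\end{thm}

This is the only one of our results that depends on the preprint \cite{LH}.

To see how much room is left, fix a simplex $\Delta$ of volume $1$ with the origin in its interior. Let $f^\Delta\in\F$ be the function with the same maximum as $f$ whose level sets are the dilates of $\Delta$ with the same volumes as the level sets of $f$. The following is a reverse form of the affine P\'olya--Szeg\H{o} principle \cite{CLYZ}.

\begin{thm}\label{thm:PS}
For every $f\in\F$,
$$
|\Pi^*(f^\Delta)|\leq\left(1+\frac1n\right)^n|\Pi^*(f)|\leq e\,|\Pi^*(f)|.
$$
The factor $e$ cannot be replaced by an absolute constant smaller than $2e^{-\gamma}=1.12\ldots$, where $\gamma$ is Euler's constant.
\end{thm}

\begin{rmk}
A lower bound for $|\Pi^*(f)|$ that depends only on the volumes of the level sets of $f$ cannot exceed $|\Pi^*(f^\Delta)|$. We prove Theorem \ref{thm:PS} by showing that the bound \eqref{eq:moments} with $\alpha=\frac1n$ is within a factor $e$ of this value, for every $f$ and in every dimension.
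\end{rmk}

Finally, Zhang's affine Sobolev inequality \cite{Z2} bounds $\Vert f\Vert_{\frac n{n-1}}|\Pi^*(f)|^{1/n}$ from above. For log-concave $f$, a lower bound involving the integral ratio of $f$ was found in \cite{AGJV}. We determine the best lower bound up to a factor $2^{1/n}$, and exactly when $n=2$.

\begin{thm}\label{thm:Sobolev}
Let $\kappa_n=\frac1{2^nn!}\binom{2n}{n}\left(1-\frac1n\right)^{n(n-1)}$. For every $f\in\F$,
$$
\Vert f\Vert_{\frac n{n-1}}^n|\Pi^*(f)|\geq\frac{\kappa_n}{2},
$$
and the left-hand side equals $\kappa_n$ for the functions \eqref{eq:extremal}. If $n=2$, then
$$
\Vert f\Vert_2^2\,|\Pi^*(f)|\geq\kappa_2=\frac3{16},
$$
with equality if and only if $f$ has the form \eqref{eq:extremal}.
\end{thm}

We expect that the factor $\frac12$ can be removed for $n\geq3$ as well, but we have not proved this. We also do not know the best constant in Theorem \ref{thm:PS}.

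The proofs do not use the covariogram, which is the main tool in \cite{ABG}. We apply \eqref{eq:Zhang} or \eqref{eq:LH} to a single convex body, the body $\langle f\rangle$ of Lutwak, Yang and Zhang \cite{LYZ}, in the asymmetric version used in \cite{LMU}. It is known that a lower bound for the volume of this body turns Petty's inequality into the affine Sobolev inequality. What we need is a sharp \emph{upper} bound.

Section \ref{sec:prelim} fixes the notation and recalls the construction of $\langle f\rangle$. In Section \ref{sec:ineq} we obtain the upper bound, by estimating the mixed volume of $\langle f\rangle$ with a level set of $f$, and we deduce all the inequalities. Section \ref{sec:equality} treats the equality cases and gives the example that completes Theorem \ref{thm:PS}.

\section{Notation and preliminaries}\label{sec:prelim}

The facts on convex bodies that we use are in \cite{S}. We write $h_K$ for the support function and $S_K$ for the surface area measure of $K$. Homothety always means a positive dilation followed by a translation. For a convex body $K$ and a non-empty compact convex set $L$, let $V_1(K,L)=\frac1n\int_{S^{n-1}}h_L\,dS_K$. Then
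\begin{equation}\label{eq:derivative}
\frac{d}{d\varepsilon}\Big|_{\varepsilon=0^+}|(1-\varepsilon)K+\varepsilon L|=nV_1(K,L)-n|K|.
\end{equation}
Minkowski's first inequality states that $V_1(K,L)\geq|K|^{\frac{n-1}n}|L|^{\frac1n}$, with equality for homothetic bodies. Cauchy's formula reads $\Vert x\Vert_{\Pi^*(K)}=\frac12\int_{S^{n-1}}|\langle x,u\rangle|\,dS_K(u)$.

Our statements are unaffected when $f$ is translated, or when $f$ and $\lambda$ are multiplied by the same positive constant. Therefore \emph{we assume from now on that} $f(0)=\Vert f\Vert_\infty=1$. For an even function no translation is needed. For $t\geq0$ put
$$
K_t=\{f\geq e^{-t}\},\qquad v(t)=|K_t|,\qquad w(t)=|K_t|^{\frac1n}.
$$
The sets $K_t$ are compact and convex, they increase with $t$, and log-concavity gives
\begin{equation}\label{eq:concave}
(1-\varepsilon)K_s+\varepsilon K_t\subseteq K_{s+\varepsilon(t-s)},\qquad s,t\geq0,\quad 0\leq\varepsilon\leq1.
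\end{equation}
Since $0\in K_0$, we have $\varepsilon K_t\subseteq K_{\varepsilon t}$. Hence $K_t$ is a convex body for $t>0$, and $K_t\subseteq\max\{1,t\}K_1$. By \eqref{eq:concave} and the identity $K_0=\bigcap_{t>0}K_t$, the map $t\mapsto K_t$ is continuous on $[0,\infty)$ in the Hausdorff metric. By the Brunn--Minkowski inequality, $w$ is concave. Consequently $v$ is locally absolutely continuous on $[0,\infty)$ and has polynomial growth.

Let $M=\Vert f\Vert_1=\int_0^\infty v(t)e^{-t}dt$. We define a probability measure $\mu$ on $(0,\infty)$ and a number $a$ by
$$
d\mu(t)=\frac1Mv(t)e^{-t}dt,\qquad a=n+\frac1M\int_{\R^n}f\log f\,dx .
$$
Fubini's theorem gives $\int_0^\infty tv(t)e^{-t}dt=\int f(1-\log f)$. Therefore
\begin{equation}\label{eq:a}
\int(t+a)\,d\mu(t)=n+1,\qquad\int_{\R^n} f\log\frac{e^nf}{e^{-t}}\,dx=M(t+a),\qquad e^{H(f)}=Me^{n-a}.
\end{equation}

The measure $\int_0^\infty S_{K_s}e^{-s}ds$ on $S^{n-1}$ is finite, has its barycenter at the origin, and is not concentrated on a great subsphere. Minkowski's existence and uniqueness theorem thus justifies the following definition (see \cite{LYZ,LMU}).

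\begin{df}
The body $B=\langle f\rangle$ is the convex body, unique up to translation, such that $S_B=\int_0^\infty S_{K_s}e^{-s}ds$. We also set
$$
r=\frac{M}{n|B|^{\frac{n-1}n}}.
$$
\end{df}

For every non-empty compact convex set $L$, the definition gives
\begin{equation}\label{eq:V1}
V_1(B,L)=\int_0^\infty V_1(K_s,L)e^{-s}ds.
\end{equation}

\begin{lemma}\label{lem:LYZ}
We have $\Pi^*(f)=\frac12\Pi^*(B)$, and hence
\begin{equation}\label{eq:r}
2^nM^n|\Pi^*(f)|=Z(B)\,r^n.
\end{equation}
If $f$ is even, then $B$ is centrally symmetric.
\end{lemma}

\begin{proof}
By the layer-cake formula and Cauchy's formula,
$$
\Vert x\Vert_{\Pi^*(f)}=2\int_0^\infty\Vert x\Vert_{\Pi^*(K_s)}e^{-s}ds=2\Vert x\Vert_{\Pi^*(B)}.
$$
Then \eqref{eq:r} follows from the definitions of $Z$ and $r$. If $f$ is even, so is $S_B$, and therefore $-B$ is a translate of $B$.
\end{proof}

\section{Proof of the inequalities}\label{sec:ineq}

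In view of \eqref{eq:r}, we have to bound $r$ from below. We do this by showing that $w$ lies under the line $t\mapsto r(t+a)$. The first step compares two level sets.

\begin{lemma}\label{lem:tangent}
Let $t\geq0$, and let $s>0$ be a point where $v$ is differentiable. Then
$$
nV_1(K_s,K_t)\leq nv(s)+(t-s)v'(s).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:concave}, $|(1-\varepsilon)K_s+\varepsilon K_t|\leq v(s+\varepsilon(t-s))$ for $0\leq\varepsilon\leq1$, with equality at $\varepsilon=0$. Compare the right derivatives at $0$ by means of \eqref{eq:derivative}.
\end{proof}

\begin{lemma}\label{lem:main}
For every $t\geq0$,
\begin{equation}\label{eq:chain}
\frac Mr\,w(t)\leq nV_1(B,K_t)\leq M(t+a)-t\,v(0).
\end{equation}
In particular, $a\geq0$ and
\begin{equation}\label{eq:line}
w(t)\leq r(t+a),\qquad t\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Since $M/r=n|B|^{\frac{n-1}n}$, the first inequality is Minkowski's. For the second we use \eqref{eq:V1}, Lemma \ref{lem:tangent}, an integration by parts and \eqref{eq:a}:
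\begin{align*}
nV_1(B,K_t)&\leq nM+\int_0^\infty(t-s)v'(s)e^{-s}ds\\
&=nM-t\,v(0)+\int_0^\infty(1+t-s)v(s)e^{-s}ds=M(t+a)-t\,v(0).
\end{align*}
Inequality \eqref{eq:line} follows, and its case $t=0$ gives $a\geq0$.
\end{proof}

\begin{rmk}
Apart from the term $t\,v(0)$, the second inequality in \eqref{eq:chain} expresses that the first variation of $\int f$ in the direction of $e^{-t}\chi_{K_t}\leq f$ is at most its first variation in the direction of $f$. The latter was computed by Colesanti and Fragal\`a \cite{CF}, and a comparison of this kind, with John's ellipsoid in place of a level set, is used in \cite[Section 4]{AGJV}. The inequality $a\geq0$ is a known entropy bound, see \cite{BM}.
\end{rmk}

To integrate \eqref{eq:line} we compare $t+a$ with a Gamma variable. The next lemma is a relative of the bounds for the information content in \cite{FMW}, and its proof is the classical argument of counting sign changes.

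\begin{lemma}\label{lem:gamma}
For every $q\geq1$,
$$
\int(t+a)^q\,d\mu(t)\leq\frac{\Gamma(n+1+q)}{n!}.
$$
\end{lemma}

\begin{proof}
On $(0,\infty)$ consider $p_0(x)=x^ne^{-x}/n!$ and the density $p$ of $t+a$ under $\mu$. Thus $p(x)=M^{-1}w(x-a)^ne^{a-x}$ for $x>a$, and $p(x)=0$ otherwise. By \eqref{eq:a}, both are probability densities with mean $n+1$, so $\int\ell\,(p-p_0)=0$ for every affine function $\ell$. For a suitable $c>0$,
$$
\{p>p_0\}=\{x>a:\ w(x-a)>cx\},
$$
and this set is an open interval because $w$ is concave. If it is empty, then $p=p_0$ almost everywhere and we are done. Otherwise write it as $(x_1,x_2)$. We have $x_2<\infty$, since $x_2=\infty$ would give $\int(x-x_1)(p-p_0)\,dx>0$.

Let $\ell$ be the affine function that agrees with $x^q$ at $x_1$ and $x_2$. By convexity, $x^q-\ell(x)$ is non-positive on $(x_1,x_2)$ and non-negative on the rest of $(0,\infty)$. Hence
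$$
\int_0^\infty x^q(p-p_0)\,dx=\int_0^\infty(x^q-\ell(x))(p-p_0)\,dx\leq0,
$$
which is the assertion.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorems \ref{thm:level}, \ref{thm:moments} and \ref{thm:even}]
We prove \eqref{eq:level}, \eqref{eq:moments} and \eqref{eq:entropy} with $Z(B)$ in place of $\binom{2n}{n}$. The stated inequalities then follow from \eqref{eq:Zhang} or, for even $f$, from \eqref{eq:LH} and Lemma \ref{lem:LYZ}.

By \eqref{eq:line} and \eqref{eq:r},
\begin{equation}\label{eq:levelB}
Z(B)|K_t|\leq Z(B)\,r^n(t+a)^n=2^n\big(M(t+a)\big)^n|\Pi^*(f)|.
\end{equation}
By \eqref{eq:a}, the non-negative number $M(t+a)$ is the integral in \eqref{eq:level}.

Next let $q=n\alpha\geq1$. The substitution $\lambda=e^{-t}$, \eqref{eq:line} and Lemma \ref{lem:gamma} give
\begin{equation}\label{eq:momentsB}
\frac1M\int_0^\infty|\{f\geq\lambda\}|^{1+\alpha}d\lambda=\int w^q\,d\mu\leq r^q\int(t+a)^qd\mu\leq\frac{\Gamma(n+1+q)}{n!}\,r^q .
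\end{equation}
Finally, by \eqref{eq:a}, \eqref{eq:line} and $a\geq0$,
\begin{equation}\label{eq:entropyB}
e^{H(f)-n}=\int_0^\infty w(t)^ne^{-(t+a)}dt\leq r^n\int_0^\infty(t+a)^ne^{-(t+a)}dt\leq n!\,r^n.
\end{equation}
It remains to insert these two lower bounds for $r$ into \eqref{eq:r}.
\end{proof}

\begin{rmk}
Estimates \eqref{eq:line}, \eqref{eq:momentsB} and \eqref{eq:entropyB} involve only the volume of $\langle f\rangle$, so they can be combined with other geometric inequalities. For instance, \eqref{eq:momentsB} with $\alpha=m$ and the $m$th-order Zhang inequality for convex bodies \cite{HLPRY} give the functional $m$th-order Zhang inequality of \cite{LMU}.
\end{rmk}

\begin{proof}[Proof of the inequality in Theorem \ref{thm:PS}]
Let $A=\int_0^\infty w(s)^{n-1}e^{-s}ds$. The level sets of $f^\Delta$ are $w(s)\Delta$, so $S_{\langle f^\Delta\rangle}=A\,S_\Delta$. Lemma \ref{lem:LYZ} then gives
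\begin{equation}\label{eq:rearranged}
2^n|\Pi^*(f^\Delta)|=A^{-n}|\Pi^*(\Delta)|=\binom{2n}{n}(nA)^{-n}.
\end{equation}
By the Cauchy--Schwarz inequality, $\int w\,d\mu\geq\left(\int w^{-1}d\mu\right)^{-1}=M/A$. Thus \eqref{eq:moments} with $\alpha=\frac1n$ yields
$$
2^n|\Pi^*(f)|\geq\binom{2n}{n}\left(\frac{\int w\,d\mu}{(n+1)M}\right)^n\geq\binom{2n}{n}\big((n+1)A\big)^{-n}.
$$
Comparison with \eqref{eq:rearranged} finishes the proof.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:Sobolev}]
For $f=e^{-\Vert\cdot\Vert_\Delta}$ we have $\int f^{\frac n{n-1}}=n!\,(1-\frac1n)^n|\Delta|$ and $\Pi^*(f)=\frac1{2(n-1)!}\Pi^*(\Delta)$, which gives the value $\kappa_n$.

For general $f$, Jensen's inequality gives $\int\bar f^{\frac n{n-1}}\geq e^{-H(f)/(n-1)}$, that is, $\Vert f\Vert_{\frac n{n-1}}^n\geq M^ne^{-H(f)}$. By \eqref{eq:entropy},
$$
\Vert f\Vert_{\frac n{n-1}}^n|\Pi^*(f)|\geq\frac{e^{-n}}{2^nn!}\binom{2n}{n}=e^{-\delta_n}\kappa_n,
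$$
where
$$
\delta_n=n+n(n-1)\log\left(1-\frac1n\right)=\sum_{k=1}^\infty\frac{n^{1-k}}{k(k+1)}\leq\delta_2=2-2\log2<\log 2.
$$

Now let $n=2$. In the plane $V_1$ is symmetric in its two arguments. Applying \eqref{eq:V1} twice to $|B|=V_1(B,B)$, and then Lemma \ref{lem:tangent}, we get
\begin{equation}\label{eq:plane}
\begin{split}
|B|&=2\int_0^\infty\int_s^\infty V_1(K_s,K_t)e^{-s-t}dt\,ds\leq\int_0^\infty\big(2v(s)+v'(s)\big)e^{-2s}ds\\
&=4\int_0^\infty v(s)e^{-2s}ds-v(0)=2\Vert f\Vert_2^2-v(0).
\end{split}
\end{equation}
Since $|\Pi^*(f)|=Z(B)/(16|B|)$ and $Z(B)\geq6$, it follows that $\Vert f\Vert_2^2|\Pi^*(f)|\geq\frac3{16}$.
\end{proof}

\section{Characterization of the equality cases}\label{sec:equality}

Each sharp inequality above was obtained by combining a bound for $Z(B)$ with a bound for $|B|$. We examine the two separately.

\begin{lemma}\label{lem:simplex}
The body $B$ is a simplex if and only if the sets $K_s$, $s>0$, are homothetic simplices. In that case they are homothetic to $B$, and equality holds in Lemma \ref{lem:tangent} if and only if $w$ is affine between $s$ and $t$.
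\end{lemma}

\begin{proof}
Let $B$ be a simplex with outer facet normals $u_0,\dots,u_n$. By the definition of $S_B$, for almost every $s$ the measure $S_{K_s}$ is concentrated on these vectors. It has its barycenter at the origin, and the $u_i$ satisfy only one linear relation up to a scalar. Hence $S_{K_s}$ is a multiple of $S_B$, and $K_s$ is homothetic to $B$. By continuity this holds for all $s>0$. Conversely, if all the $K_s$ are homothetic to one simplex, then so is $B$.

In this situation $V_1(K_s,K_t)=w(s)^{n-1}w(t)$, also for $t=0$ by continuity. Lemma \ref{lem:tangent} then reads $w(t)\leq w(s)+(t-s)w'(s)$. As $w$ is concave, equality means that $w$ is affine between $s$ and $t$.
\end{proof}

\begin{lemma}\label{lem:cone}
The following are equivalent:
\begin{itemize}
\item[(i)] $w(t)=r(t+a)$ for all $t>0$;
\item[(ii)] $w(t)=t\,w(1)$ for all $t>0$;
\item[(iii)] $f=e^{-\Vert\cdot\Vert_K}$ for a convex body $K$ containing the origin.
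\end{itemize}
If they hold, then $a=0$, the density of $\mu$ is $t^ne^{-t}/n!$, and $B$ is homothetic to $K$.
\end{lemma}

\begin{proof}
If (i) holds, then \eqref{eq:chain} forces $v(0)=0$. Letting $t\to0$ in (i) we get $a=0$, and (ii) follows.

If (ii) holds, the two convex bodies in the inclusion $\varepsilon K_t\subseteq K_{\varepsilon t}$ have the same volume for all $t>0$ and $0<\varepsilon\leq1$, so they coincide. Thus $K_t=tK_1$ for all $t>0$, which is (iii).

If (iii) holds, then $K_t=tK$ and $M=n!|K|$. Hence $\mu$ has the stated density, and $a=0$ by \eqref{eq:a}. Moreover $S_B=(n-1)!\,S_K$. So $B$ is homothetic to $K$ and $|B|^{\frac{n-1}n}=(n-1)!\,|K|^{\frac{n-1}n}$. This gives $r=|K|^{\frac1n}$, and (i) follows.
\end{proof}

\begin{proof}[Equality in Theorem \ref{thm:level}]
Let $|K_t|>0$. By \eqref{eq:levelB}, equality holds in \eqref{eq:level} if and only if $B$ is a simplex and $w(t)=r(t+a)$. Suppose that $B$ is a simplex. By Lemma \ref{lem:simplex}, the first inequality in \eqref{eq:chain} is an equality. Therefore $w(t)=r(t+a)$ if and only if $t\,v(0)=0$ and equality holds in Lemma \ref{lem:tangent} for almost every $s$. By Lemma \ref{lem:simplex} again, this happens if and only if $t\,w(0)=0$ and $w$ is affine on $(0,t)$ and on $(t,\infty)$. This is the condition in the theorem.
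\end{proof}

\begin{proof}[Equality in Theorems \ref{thm:moments} and \ref{thm:even}]
Equality throughout \eqref{eq:momentsB}, or throughout \eqref{eq:entropyB}, forces $w(t)=r(t+a)$ for almost every $t>0$, and hence for all $t>0$. By Lemma \ref{lem:cone}, $f=e^{-\Vert\cdot\Vert_K}$ for some $K$. The same lemma shows that every such function gives equality throughout \eqref{eq:momentsB} and \eqref{eq:entropyB}, and that $Z(B)=Z(K)$. The conclusion now follows from the equality cases of \eqref{eq:Zhang} and \eqref{eq:LH}, since $e^{-\Vert\cdot\Vert_K}$ is even exactly when $K=-K$.
\end{proof}

\begin{proof}[Equality in Theorem \ref{thm:Sobolev} for $n=2$]
Suppose that $\Vert f\Vert_2^2|\Pi^*(f)|=\frac3{16}$. Then $B$ is a triangle and $|B|=2\Vert f\Vert_2^2$. By \eqref{eq:plane}, $v(0)=0$ and equality holds in Lemma \ref{lem:tangent} for almost all pairs $s<t$. Lemma \ref{lem:simplex} shows that $w$ is affine, so $w(t)=t\,w(1)$. By Lemma \ref{lem:cone}, $f=e^{-\Vert\cdot\Vert_K}$ with $K$ homothetic to the triangle $B$. The converse was checked in Section \ref{sec:ineq}.
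\end{proof}

\begin{proof}[Proof of the last assertion in Theorem \ref{thm:PS}]
Let $n\geq3$, and let $\Delta'\subseteq\R^{n-1}$ be a simplex of volume $1$ containing the origin. Put
$$
f(x',y)=\chi_{\Delta'}(x')\,\chi_{[0,\infty)}(y)\,e^{-y},\qquad (x',y)\in\R^{n-1}\times\R.
$$
Then $K_s=\Delta'\times[0,s]$. The measure $S_{K_s}$ is an affine function of $s$, so $B=\Delta'\times[0,1]$. By Cauchy's formula, $\Vert(x',y)\Vert_{\Pi^*(B)}=\Vert x'\Vert_{\Pi^*(\Delta')}+|y|$, whence
$$
2^n|\Pi^*(f)|=\frac2n|\Pi^*(\Delta')|=\frac2n\binom{2n-2}{n-1}(n-1)^{1-n}.
$$
On the other hand $w(s)=s^{1/n}$, so $A=\Gamma(2-\frac1n)$ in \eqref{eq:rearranged}. Therefore
$$
\frac{|\Pi^*(f^\Delta)|}{|\Pi^*(f)|}=\left(2-\frac1n\right)\left(1-\frac1n\right)^{n-1}\Gamma\left(2-\frac1n\right)^{-n}.
$$
Since $\Gamma(2)=1$ and $\Gamma'(2)=1-\gamma$, this ratio tends to $2e^{-\gamma}$ as $n\to\infty$.
\end{proof}

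\end{document}
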